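# Scan-Free Precision Electroweak Tests of SU(5)×U(1) Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form upper and lower bounds on the complete one-loop superpartner contributions to the $\epsilon_1$ and $\epsilon_b$ parameters. The bounds hold for every $\tan\beta$, every gaugino–higgsino mixing and all phases, and involve no expansion in $M_Z$ over the sparticle masses. The negative shift of $\epsilon_1$ caused by light charginos obeys a trace inequality with an optimal constant. In the gaugeless limit the shift of $\epsilon_b$ is a sum of squares, and in $SU(5)\times U(1)$ supergravity it is negative even at large $\tan\beta$. For $m_{\tilde g}\ge2.2$ TeV, with stated assumptions on $\mu$ and the third generation, vacuum polarization lowers $\epsilon_1$ by at most $4.5\times10^{-5}$ in both the no-scale and dilaton scenarios. With all superpartner vertices and boxes included, $-6.3\times10^{-4}\le\delta\epsilon_1\le9.8\times10^{-4}$ and $|\delta\epsilon_b|\le5.4\times10^{-4}$.

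## 1 Introduction

Measurements at the $Z$ pole test supersymmetry through its loop effects, which can be encoded in the parameters $\epsilon_{1,2,3,b}$ [2]. Lopez, Nanopoulos, Park and Zichichi [1] evaluated $\epsilon_1$ and $\epsilon_b$ in $SU(5)\times U(1)$ supergravity on a grid of points with $m_{\tilde g}\le1$ TeV. For $m_t=170$ GeV the 1993 data selected charginos below about 70 GeV, which lower $\epsilon_1$ through a threshold effect [3] and raise $\epsilon_b$. That calculation omitted the supersymmetric vertex and box corrections to $\epsilon_1$. It also left open whether neutral loops offset the charged Higgs loop in $\epsilon_b$ at large $\tan\beta$. Updates followed in Ref. [4], and descendants of the model are still studied [5].

Later work is of two kinds. The first evaluates full one-loop or higher-order expressions at chosen parameter points [6, 7, 8]. The second expands in inverse sparticle masses [9], and now includes the complete one-loop matching at dimension six [10, 11]. A scan gives no guarantee at the points it does not visit, and the expansions come without a bound on the remainder.

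In this paper we obtain inequalities that hold throughout parameter space and to all orders in the mass ratios. They cover every term of $\epsilon_1$ and the chargino, neutralino and gluino corrections to $Z\to b\bar b$. We know of no earlier bounds of this kind. The closest work is that of Bamert *et al.* [12], who used the Ward identity to reduce the $Zb\bar b$ vertex at $q^2=0$ and found its sign in several limits, including the negative effect of heavy mixed stops. We start from the same identity. Our treatment of the $\rho$ parameter carries the familiar tree-level isospin formula [13] over to loop propagators.

We then apply the bounds to $SU(5)\times U(1)$ supergravity with the measured top-quark mass and gluinos beyond the present LHC reach. The light-chargino mechanism is then negligible, and in the gaugeless limit the large-$\tan\beta$ compensation cannot occur.

## 2 SU(5)×U(1) Supergravity

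The no-scale scenario has $m_0=A=0$, and the dilaton scenario has $m_0=m_{1/2}/\sqrt3$ and $A=-m_{1/2}$. In both, the sparticle masses are roughly proportional to $m_{\tilde g}$. Our bounds need only lower limits on these masses, which we list in Table 1. The upper rows are rounded down from the ratios in Ref. [1]. The last four rows are our assumptions, and we have not derived them from the renormalization group equations.

**Table 1.** Mass ratios to $m_{\tilde g}$ from Ref. [1], and the lower limits adopted here in units of $(m_{\tilde g}/2.2\,{\rm TeV})$ GeV.

| | no-scale | dilaton | lower limit |
|---|---|---|---|
| $\chi^0_1$ | 0.14 | 0.14 | 300 |
| $\chi^0_2,\ \chi^\pm_1$ | 0.28 | 0.28 | 600 |
| $\tilde e_R,\ \tilde\mu_R$ | 0.18 | 0.33 | 390 |
| $\tilde e_L,\ \tilde\mu_L$ and their sneutrinos | 0.30 | 0.41 | 600 |
| $\tilde q$ | 0.97 | 1.01 | 1300 |
| $\lvert\mu\rvert$ | | | 1100 |
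| $\tilde t_{1,2},\ \tilde b_{1,2}$ | | | 1300 |
| $\tilde\tau_1$ | | | 300 |
| $\tilde\tau_2,\ \tilde\nu_\tau$ | | | 600 |

Let $x$ be the largest modulus of a left–right entry in the squared-mass matrices of one generation of squarks or sleptons. We set $x=0$ for the first two generations. For the third we assume $x\le(200\,{\rm GeV})M$, where $M$ is the lightest mass in that sector. We also take $\tan\beta\ge1$, $m_t\le173$ GeV, superpotential couplings $y_t,y_b\le1$, and $1\le g_s^2\le1.5$.

These numerical assumptions enter only in Section 4. Section 3 assumes $R$-parity, tree-level mass matrices, $\mu\ne0$, no mixing between generations, and sparticle masses above $M_Z/2$. External fermion masses and the electron and muon Yukawa couplings are neglected. The parameters $M_1$, $M_2$, $\mu$ and $A_f$ may be complex.

## 3 One-loop electroweak radiative corrections and bounds on the $\epsilon$ parameters

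The superpartner shifts are [1, 2, 3]

$$\delta\epsilon_1=e_1-e_5-\frac{\delta G_V+\delta G_B}{G}-4(\delta g_L^\ell-\delta g_R^\ell),\qquad \delta\epsilon_b=-2\,\delta g_L^b+2\kappa\,\delta g_R^b. \tag{1}$$

Here $e_1=\Delta\rho$, $e_5$ is the $Z$ wave-function term, and $\delta G_{V,B}$ are the vertex and box corrections to muon decay. The $\delta g$ are vertex shifts of the coupling $Z=T^3-s_W^2Q$ at $q^2=M_Z^2$. As in Ref. [1], $\epsilon_b$ denotes the $Zb\bar b$ vertex correction as measured by $\Gamma_b$, which fixes $\kappa=2s_W^2/(3-2s_W^2)$.

We write $g_Z=g/c_W$ and $v=2M_W/g$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_2$. With $t$ the squared Euclidean loop momentum, define $r_a=1/(t+|a|^2)$ and

$$K(a,b,c)=\int_0^\infty t\,dt\;r_ar_br_c=\sum_{\rm cyclic}\frac{a^2\ln a^2}{(b^2-a^2)(c^2-a^2)}. \tag{2}$$

Arguments of $K$ are understood as moduli, and $K$ decreases in each of them. In any loop, $m$ and $M$ denote lower bounds on the fermion and scalar masses.

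### The $Z$ wave-function term

In terms of $\rho(s)={\rm Im}\,\Pi_{ZZ}(s)/s$,

$$e_5=\frac{M_Z^2}{\pi}\int\frac{\rho(s)\,ds}{(s-M_Z^2)^2}.$$

Use a mass basis of Weyl fermions ($F$) and complex scalars ($S$). For a pair $ij$ put $a=(m_i+m_j)^2/s$ and $b=(m_i-m_j)^2/s$, and let $\varphi(a)=\sqrt{1-a}\,(1+a/2)$. The standard two-body widths give

$$\rho=\frac{g_Z^2}{24\pi}\sum_{ij\in F}\Big[({\rm Im}Z_{ij})^2(1-b)^{3/2}\varphi(a)+({\rm Re}Z_{ij})^2(1-a)^{3/2}\varphi(b)\Big]+\frac{g_Z^2}{48\pi}\sum_{ij\in S}|Z_{ij}|^2[(1-a)(1-b)]^{3/2},$$

where each pair contributes for $a<1$. Define, with $z=M_Z^2/4m^2$,

$$h(m)=\frac{g_Z^2\,z}{12\pi^2}\int_0^1\frac{\varphi(a)\,da}{(1-za)^2}\ \le\ \frac{g_Z^2}{15\pi^2}\,\frac{M_Z^2}{4m^2-M_Z^2}. \tag{3}$$

The integral equals $\sum c_nz^n$ with $c_0=4/5$ and $c_{n+1}/c_n=(2n+6)/(2n+7)$. This proves the inequality and shows that $h$ is decreasing and convex in $m$.

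Since $(1-a)^{3/2}\le\varphi(a)\le1$, a fermion term contributes at most $\frac12|Z_{ij}|^2h(\frac{m_i+m_j}2)$. For scalars, note that $\varphi(a)-2(1-a)^{3/2}=\sqrt{1-a}\,(5a/2-1)$ has zero integral and changes sign once, from negative to positive. Its integral against the increasing weight $(1-za)^{-2}$ is therefore nonnegative. A scalar term thus contributes at most $\frac18|Z_{ij}|^2h(\frac{m_i+m_j}2)$.

Convexity of $h$ and the sum rule $\sum_j|Z_{ij}|^2=(Z^2)_{ii}$ now give

$$0\le e_5\le\frac12\sum_{i\in F}(Z^2)_{ii}\,h(m_i)+\frac18\sum_{i\in S}(Z^2)_{ii}\,h(m_i). \tag{4}$$

Within each set of mixing states, the sum is largest when the largest eigenvalues of $Z^2$ are paired with the lightest masses. In particular,

$$e_5^{\chi^\pm}\le c_W^4\,h(m_{\chi_1^\pm})+(\tfrac12-s_W^2)^2\,h(m_{\chi_2^\pm}),\qquad e_5^{\chi^0}\le\tfrac18\big[h(m_{\chi^0_1})+h(m_{\chi^0_2})\big]. \tag{5}$$

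No mixing angle remains. The first inequality becomes an equality for a pure wino ($|\mu|\to\infty$) of any mass above $M_Z/2$, so the term $c_W^4h$ is optimal.

### The $\rho$ parameter

Let $M_F$ be the Weyl mass matrix and $M_S^2$ the scalar one. Define

$$G=(t+M_S^2)^{-1},\quad R=(t+M_F^\dagger M_F)^{-1},\quad N=M_FR,\quad \mathcal M=\begin{pmatrix}0&M_F^\dagger\\ M_F&0\end{pmatrix},\quad \mathcal G=(\mathcal M-i\sqrt t)^{-1}.$$

A generator acts as $T$ on the first half of the doubled space and as $T'=-T^*$ on the second. The first block column of $\mathcal G$ is $(i\sqrt t\,R,\ N)$. We write $\delta_aX=[T^a,X]$, which for $N$ means $T'^aN-NT^a$.

Expand the one-loop potential to second order in a constant gauge field along $T=T^a$. With $\mathcal R=(t+\mathcal M^2)^{-1}$, the mass shift in $d$ dimensions is

$$\frac{\Pi^{aa}(0)}{g^2}=2\!\int_k{\rm Tr}\Big[T^2G-\frac{2t}dTGTG\Big]-\int_k{\rm Tr}\Big[T\mathcal{MR}\,T\mathcal{MR}+\Big(1-\frac2d\Big)t\,T\mathcal RT\mathcal R\Big].$$

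For Hermitian $X$ we have ${\rm Tr}\,TXTX={\rm Tr}\,T^2X^2-\frac12\|[T,X]\|_2^2$. The terms containing $T^2$ then vanish by the identity

$$\int_k\Big(X+\frac{2t}d\frac{dX}{dt}\Big)=0, \tag{6}$$

and only squared commutators are left. Since $\Pi^{11}=\Pi^{22}$, we obtain

$$e_1=\frac1{4\pi^2v^2}\int_0^\infty t\,dt\,\Big[\mathcal W(N)+\frac t2\mathcal W(R)+\frac t2\mathcal W(G)\Big], \tag{7}$$

$$\mathcal W(X)=\tfrac12\big(\|\delta_1X\|_2^2+\|\delta_2X\|_2^2\big)-\|\delta_3X\|_2^2=\sum_{I,n}\tfrac12\big[I(I+1)-3n^2\big]\,\|X_{I,n}\|_2^2 .$$

Here $X_{I,n}$ is the part of $X$ with isospin $I$ and third component $n$. The $I=\frac12$ part, which carries the ultraviolet divergence, has zero weight. As a check, the top–bottom doublet gives $3m_t^2/16\pi^2v^2$.

For sfermions only the left–left entries $A_u,A_d$ of $G$ have nonzero weight. They satisfy

$$A_f^{-1}=t+m_{LL}^2-\frac{|m_{LR}^2|^2}{t+m_{RR}^2},\qquad 0<A_f\le r_M.$$

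Hence $|A_u-A_d|\le r_M^2(|D|+x^2r_M)$, where $D=m_u^2-m_d^2+M_W^2\cos2\beta$. The classical sfermion result [14] thus becomes a perfect square, and

$$0\le e_1^{\tilde f}=\frac{N_c}{16\pi^2v^2}\int_0^\infty\! t^2dt\,(A_u-A_d)^2\le\frac{N_c}{48\pi^2v^2M^2}\Big[D^2+\frac{|D|x^2}{2M^2}+\frac{x^4}{10M^4}\Big]. \tag{8}$$

For charginos and neutralinos, split $\mathcal M$ into gaugino ($\lambda$) and higgsino ($h$) blocks, joined by the matrix $V$. Its nonzero singular values are $M_Z$, $\sqrt2M_W\sin\beta$ and $\sqrt2M_W\cos\beta$, each occurring twice. The unmixed higgsino resolvent $\mathcal G_h^0$ is gauge invariant and equals $r_\mu^{1/2}$ times a unitary matrix. Block inversion gives, exactly,

$$\mathcal G_{\lambda\lambda}^{-1}=(\mathcal G^0_\lambda)^{-1}-\Sigma,\qquad \mathcal G_{\lambda h}=-\mathcal G_{\lambda\lambda}V\mathcal G_h^0,\qquad \mathcal G_{hh}=\mathcal G_h^0+\mathcal G_h^0V^\dagger\mathcal G_{\lambda\lambda}V\mathcal G_h^0, \tag{9}$$

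with $\Sigma=V\mathcal G_h^0V^\dagger$. Every block of $\mathcal G$ has norm at most $r_m^{1/2}$. For each $(I,|n|)$ we have $\|N\|_2^2+\frac t2\|R\|_2^2\le\frac12\|\mathcal G\|_2^2$. It therefore suffices to bound the positive and negative terms of $\mathcal W(\mathcal G)$ separately.

(i) Charge conservation gives $n=0$ in the $\lambda\lambda$ block and $|n|=\frac12$ in the $\lambda h$ block. The only negative weight is thus $-\frac12$, for the neutral higgsino entries with $I=|n|=1$. By Eq. (9) their squared norm is at most $2M_Z^4r_mr_\mu^2$.

(ii) The only positive weight in the $hh$ block is 1. By Hölder's inequality its contribution is at most $r_mr_\mu^2\,{\rm Tr}(V^\dagger V)^2\le(8M_W^4+2M_Z^4)\,r_mr_\mu^2$.

(iii) The entries of $\Sigma$ that we need are $2\times2$ matrices in the doubled space:

$$\Sigma_{33}=M_W^2\sigma,\qquad\Sigma_{B3}=\Sigma_{3B}=-\frac{s_W}{c_W}M_W^2\sigma,\qquad\Sigma_{\pm\pm}=M_W^2\big(\sigma\pm i\sqrt t\,r_\mu\cos2\beta\;\tau_3\big),$$

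$$\sigma=r_\mu\begin{pmatrix}i\sqrt t&\mu\sin2\beta\\ \mu^*\sin2\beta&i\sqrt t\end{pmatrix}.$$

Since $\|\sigma\|_2^2\le2r_\mu$,

$$\|\delta_1\Sigma\|_2^2=\sum_\pm\|\Sigma_{\pm\pm}-\Sigma_{33}\|_2^2+2\|\Sigma_{B3}\|_2^2\le4M_W^2M_Z^2\,r_\mu .$$

Write $\mathcal G_{\lambda\lambda}=\bar{\mathcal G}+\mathcal G'$, where $\bar{\mathcal G}$ is the isosinglet part. We have $\delta_1\mathcal G_{\lambda\lambda}=\mathcal G_{\lambda\lambda}(\delta_1\Sigma)\mathcal G_{\lambda\lambda}$, and all weights in $\mathcal G'$ are at least 1. Therefore

$$\|\mathcal G'\|_2^2\le\mathcal W(\mathcal G_{\lambda\lambda})=\|\delta_1\mathcal G_{\lambda\lambda}\|_2^2\le\gamma^2,\qquad\gamma=2M_WM_Z\,r_mr_\mu^{1/2}. \tag{10}$$

(iv) In the $\lambda h$ and $h\lambda$ blocks only $I=\frac32$ counts, with weight $\frac32$. As $V$ has $I=\frac12$, this part comes from $\mathcal G'$ alone. The two blocks contribute at most $3\gamma^2\|V\|^2r_\mu\le6M_W^2\gamma^2/|\mu|^2$.

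Inserting (i)–(iv) in Eq. (7) gives

$$-\frac{M_Z^4K(\mu,\mu,m)}{8\pi^2v^2}\le e_1^\chi\le\frac{(4M_W^4+M_Z^4)K(\mu,\mu,m)+2M_W^2M_Z^2\big(1+6M_W^2/|\mu|^2\big)K(m,m,\mu)}{4\pi^2v^2}. \tag{11}$$

### The vertices at zero momentum

Let a chiral fermion $f$ couple to fermion–scalar pairs with amplitudes $y$. We regard $y$ as a vector in the tensor product, with its fermion index in the first half of the doubled space. Gauge invariance reads $(T\otimes1+1\otimes T)y=yT_f$.

Expand the self-energy of $f$ to first order in its momentum and in a constant gauge field. The two coefficients are

$$\zeta=\int_k\frac{2t}d\,y^\dagger(R\otimes G^2)y,\qquad\Gamma=\int_ky^\dagger\Big\{\frac{2t}dR\otimes GTG+\Big[\Big(1-\frac2d\Big)tRTR+N^\dagger T'N\Big]\otimes G\Big\}y,$$

and $\delta g(0)=\Gamma-\frac12\{T_f,\zeta\}$. Move $T_f$ through $y$, apply Eq. (6) to $\{T,R\}\otimes G$, and use $R=N^\dagger N+tR^2$. The result is finite:

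$$\delta g(0)=\frac1{16\pi^2}\int_0^\infty t\,dt\;y^\dagger\Big[\mathcal F\otimes G+\frac t2R\otimes\big(GTG-\tfrac12\{T,G^2\}\big)\Big]y. \tag{12}$$

Here $\mathcal F$ is the Hermitian part of $\mathcal G^\dagger\Omega\,[T,\mathcal G]$, and $\Omega={\rm diag}(\frac12,1)$ on the two halves. Electric charge commutes with all masses, so for the $Z$ vertex we may set $T=T^3$.

Let $y_L$ and $y_R$ be the couplings to the left and right sfermion, and let $T_3=\pm\frac12$ be the isospin of the former. The matrix element in Eq. (12) is

$$\begin{aligned}&\sum_{X=L,R}G_{XX}\,y_X^\dagger\mathcal Fy_X+\frac t2T_3|G_{LR}|^2\big(y_R^\dagger Ry_R-y_L^\dagger Ry_L\big)\\&\qquad+2\,{\rm Re}\Big\{G_{LR}\Big[y_L^\dagger\mathcal Fy_R+\frac t4T_3(G_{LL}-G_{RR})\,y_L^\dagger Ry_R\Big]\Big\}.\end{aligned} \tag{13}$$

Each $y_X$ is an eigenvector of $T^3$. If both are nonzero, one is a gaugino and the other a higgsino. With $\bar T$ the mean of the eigenvalues of $y_X$ and $y_{X'}$,

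$$y_X^\dagger\mathcal Fy_{X'}=(\mathcal Gy_X)^\dagger\,\Omega\,(T^3-\bar T)\,(\mathcal Gy_{X'}).$$

By Eq. (9), $\|\mathcal G_{\lambda h}\|\le\|V\|(r_mr_\mu)^{1/2}$, where $\|V\|=M_Z$ in the neutral sector. The block joining neutral higgsinos of opposite $T^3$ has norm at most $M_Z^2r_m^{1/2}r_\mu$.

For $X=X'$, the factor $|T^3-\bar T|$ is $\frac12$ on the first of these blocks, 1 on the second, and zero elsewhere. For $X\ne X'$ it is $\frac14$, except on the opposite neutral higgsino, where it is $\frac34$. Summing over gaugino and higgsino components gives

$$|y_X^\dagger\mathcal Fy_X|\le\tfrac12\eta^2r_mr_\mu|y_X|^2,\qquad|y_L^\dagger\mathcal Fy_R|\le\tfrac12\eta\,r_mr_\mu^{1/2}|y_L||y_R|,\qquad|y_L^\dagger Ry_R|\le\eta\sqrt{\frac{r_mr_\mu}t}\,|y_L||y_R|.$$

Here $\eta=\sqrt2M_W$ for charginos, $\eta=M_Z(1+M_Z^2/|\mu|^2)$ for neutralinos, and $\eta=0$ for the gluino.

We also have $0<G_{XX}\le r_M$, $|G_{LR}|\le xr_M^2$ and $tr_m\le1$. Finally, $r_\mu\le r_MM^2/\Lambda^2$ with $\Lambda=\min(|\mu|,M)$. The second line of Eq. (13) therefore integrates to at most

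$$\frac{|y|^2}2\,\frac{\eta xM}\Lambda\int_0^\infty dt\,r_M^{5/2}\Big(1+\frac{t\,r_M}4\Big)=\frac{11}{30}\,\frac{|y|^2\eta x}{\Lambda M^2}.$$

Adding the first line,

$$|\delta g(0)|\le\frac{|y|^2}{16\pi^2}B_0,\qquad B_0=\frac{\eta^2}2K(m,\mu,M)+\frac{11}{30}\frac{\eta x}{\Lambda M^2}+\frac{x^2}{24M^4}. \tag{14}$$

### The vertices at the $Z$ pole

Only the two triangle graphs depend on $q^2$. Introduce Feynman parameters with $u_1+u_2+u_3=1$, and let

$$\Delta=u_1m_i^2+u_2m_j^2+u_3M_\alpha^2,\qquad\Delta'=u_1M_\alpha^2+u_2M_\beta^2+u_3m_i^2,\qquad\xi=u_1u_2M_Z^2.$$

Up to terms independent of $q^2$, the integrands are

$$Z_{ij}\Big[\frac{\xi}{\Delta-\xi}-\ln(\Delta-\xi)\Big]+\frac{m_iZ'_{ij}m_j}{\Delta-\xi}\qquad\text{and}\qquad-Z_{\alpha\beta}\ln(\Delta'-\xi).$$

Hence $16\pi^2[\delta g(M_Z^2)-\delta g(0)]$ equals

$$\sum_{n\ge1}\int du_1du_2\,\xi^n\Big\{\sum y^*_{i\alpha}y_{j\alpha}\Big[\frac{(1+1/n)Z_{ij}}{\Delta^n}+\frac{m_iZ'_{ij}m_j}{\Delta^{n+1}}\Big]+\sum y^*_{i\alpha}y_{i\beta}\frac{Z_{\alpha\beta}}{n\Delta'^n}\Big\}.$$

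For equal masses the $n=1$ term agrees with Ref. [12].

Let $z_F$ and $z_S$ be the norms of $Z$ on the fermions and scalars in the loop, and put $\Delta_0=(1-u_3)m^2+u_3M^2$. Write

$$\Delta^{-n}=\frac1{(n-1)!}\int_0^\infty d\tau\,\tau^{n-1}e^{-\tau\Delta}.$$

The exponential is $e^{-\tau\Delta_0}$ times contractions acting separately on $y^*$ and on $y$. The sum containing $Z_{ij}/\Delta^n$ is therefore at most $z_F|y|^2/\Delta_0^n$ in modulus.

In the mass term, exponentiate the extra factor $1/\Delta$ separately. The Cauchy–Schwarz inequality, with $\int_0^\infty d\tau\,m_i^2e^{-2\tau u_1m_i^2}=1/2u_1$, gives the same bound times $1/(2\sqrt{u_1u_2})$.

Since $\xi/\Delta_0\le M_Z^2/4m^2<1$, the series is dominated by a geometric one. Its first term is bounded using

$$\int du_1du_2\,\frac{2u_1u_2+\frac12\sqrt{u_1u_2}}{\Delta_0}=\int_0^1\frac{du_3}{\Delta_0}\Big[\frac{(1-u_3)^3}3+\frac{\pi(1-u_3)^2}{16}\Big]\le\Big(\frac13+\frac\pi{16}\Big)K(m,m,M),$$

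because $K(m,m,M)=\int_0^1du_3\,(1-u_3)/\Delta_0$. The scalar triangle is treated in the same way, with numerator $u_1u_2$ and $m\leftrightarrow M$. Altogether $|\delta g(M_Z^2)|\le|y|^2B/16\pi^2$, where

$$B=B_0+\Big(\frac13+\frac\pi{16}\Big)\frac{z_FM_Z^2K(m,m,M)}{1-M_Z^2/4m^2}+\frac16\,\frac{z_SM_Z^2K(M,M,m)}{1-M_Z^2/4M^2}. \tag{15}$$

### Muon decay

For the $W$ vertex take $T=T^1$ in Eq. (12). Now $y$ couples the lepton doublet to a gaugino and a doublet slepton, with $y^\dagger y=(3g^2+g'^2)/2$. Each of the two vertices changes by the fraction $2\,{\rm Tr}(T^1\delta g)$, whose modulus is at most $2\|\delta g\|$.

On the Higgs doublets $2iT^1$ is an $SU(2)$ rotation, so $\|\delta_1V\|=\frac12\|V\|$. By Eqs. (9) and (10), the intermediate higgsinos in $\mathcal F$ contribute at most

$$\|\mathcal G_{h\lambda}\|\,\|\delta_1\mathcal G_{h\lambda}\|\le2M_W^2\,r_\mu r_m^{1/2}\big(\tfrac12r_m^{1/2}+\gamma\big).$$

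For intermediate gauginos, split $G=\bar G+G'$ into its isosinglet part and a remainder with $\|G'\|\le\frac12M_W^2r_M^2$. The term $y^\dagger(\bar{\mathcal G}^\dagger\Omega\,\delta_1\mathcal G'\otimes\bar G)y$ is a commutator with $T^1$, so it drops out of the trace. The remaining terms have norm at most $\gamma^2r_M+\frac12M_W^2\gamma\,r_m^{1/2}r_M^2$.

The last term of Eq. (12) has norm at most $\frac18tr_mM_W^4r_M^4$. Integrating,

$$\begin{aligned}\Big|\frac{\delta G_V}G\Big|\le\frac{3g^2+g'^2}{8\pi^2}M_W^2\Big[&\Big(1+\frac{4M_WM_Z}{m|\mu|}+\frac{4M_Z^2}{m^2}\Big)K(m,\mu,M)\\&+\frac{M_WM_Z}{m|\mu|}K(M,M,m)+\frac{M_W^2}{48M^4}\Big].\end{aligned} \tag{16}$$

There are four box graphs. Each contains a chargino, a neutralino and two sleptons, and the product of the norms of its couplings is $g^2g_Z^2/2$. After a Fierz transformation, two of them have fermion factors at most $t\|R\|^2/4$ and two at most $\|N\|^2/2$.

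The sum of these four factors is at most $r_m$, because $\|N\|^2\le m^2r_m^2$ for $t\le m^2$ and $\|N\|^2\le1/4t$ otherwise. Dividing by the tree coefficient $g^2/2M_W^2$ gives

$$\Big|\frac{\delta G_B}G\Big|\le\frac{g_Z^2M_W^2}{16\pi^2}K(M,M,m). \tag{17}$$

Equations (4), (8), (11) and (15)–(17) bound every superpartner term in Eq. (1).

## 4 Results and discussion

We use $M_Z=91.19$ GeV, $M_W=80.4$ GeV, $v=246.2$ GeV and $c_W=M_W/M_Z$. All numbers below are direct evaluations of the formulas above, with bounds rounded outward.

Consider first the mechanism behind the conclusion of Ref. [1]. Whatever their mixing, charginos above 103.5 GeV (the usual LEP2 limit) give $e_5\le6.1\times10^{-4}$ by Eq. (5). Charginos above 600 GeV give at most $1.5\times10^{-5}$.

More generally, suppose that all sparticle masses and $|\mu|$ exceed $m$. The traces in Eq. (4) then give $e_5\le1.45\,h(m)$, and with Eqs. (8) and (11),

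$$e_1-e_5\ \ge\ -\frac{74\ {\rm GeV}^2}{4m^2-M_Z^2}. \tag{18}$$

This floor holds for any such MSSM spectrum, with no restriction on the left–right mixing.

Next consider the sign of $\delta\epsilon_b$ in the gaugeless limit $g,g'\to0$ at fixed $v$ [15]. We keep $y_b$ and sbottom mixing, but neglect $m_b$ in propagators. Here $V=0$, so $\mathcal F=0$ for the superpartners and only the $|G_{LR}|^2$ term of Eq. (13) survives. The gluino loop has $|y|^2=8g_s^2/3$.

Equation (12) also covers the heavy Higgs doublet, which is degenerate in this limit. Its neutral member has definite $T^3$ and gives zero. Its charged member has $\mathcal F=\pm\frac12m_t^2r_{m_t}^2$ for $b_{L,R}$, in agreement with Ref. [16]. Adding all terms,

$$\begin{aligned}\delta\epsilon_b={}&-\frac1{32\pi^2}\int_0^\infty t^2dt\,\Big[(y_t^2+\kappa y_b^2)\,r_\mu|G^{\tilde t}_{LR}|^2+(1+\kappa)\big(\tfrac83g_s^2\,r_{m_{\tilde g}}-y_b^2\,r_\mu\big)|G^{\tilde b}_{LR}|^2\Big]\\&-\frac{y_t^2\cos^2\beta+\kappa y_b^2\sin^2\beta}{16\pi^2}\;m_t^2K(m_t,m_t,m_A).\end{aligned} \tag{19}$$

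The only positive term is the higgsino–sbottom loop, and it multiplies the same square as the gluino loop. Consequently, for all squark masses and mixings,

$$y_b^2\,\max\big(1,\ m_{\tilde g}^2/|\mu|^2\big)\le\tfrac83g_s^2\quad\Longrightarrow\quad\delta\epsilon_b<0 . \tag{20}$$

With $|\mu|\ge m_{\tilde g}/2$ and $g_s^2\ge1$, the condition holds for $y_b\le0.81$. For a running mass $m_b\le3$ GeV and the tree-level relation between $m_b$ and $y_b$, this includes the whole range $\tan\beta\le46$ of Ref. [1].

In this limit, then, the sbottom loops reinforce the charged Higgs loop, and any positive shift must carry electroweak gauge couplings. Such terms arise at the same order in the heavy masses. They are controlled by Eq. (15), but Eq. (20) does not fix the sign of the full result.

We now insert Table 1, using also $m_{\chi_2^\pm}\ge|\mu|$. Table 2 gives the inputs for the $Z$ vertices and Table 3 the resulting bounds.

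**Table 2.** Couplings, and upper bounds on the quantity $B$ of Eq. (15), at $m_{\tilde g}=2.2$ TeV.

| Loop | $\lvert y\rvert^2$ for $f_L$ | $\lvert y\rvert^2$ for $f_R$ | $10^2B$ |
|---|---|---|---|
| $\chi^\pm\,\tilde t$ | $g^2+y_t^2$ | $y_b^2$ | 1.28 |
| $\chi^0\,\tilde b$ | $g^2/2+g'^2/18+y_b^2$ | $2g'^2/9+y_b^2$ | 1.16 |
| $\tilde g\,\tilde b$ | $8g_s^2/3$ | $8g_s^2/3$ | 0.12 |
| $\chi^\pm\,\tilde\nu$ | $g^2$ | 0 | 1.13 |
| $\chi^0\,\tilde e_L$ | $g_Z^2/2$ | 0 | 1.27 |
| $\chi^0\,\tilde e_R$ | 0 | $2g'^2$ | 1.77 |

**Table 3.** Bounds on the superpartner contributions for $m_{\tilde g}\ge2.2$ TeV, in units of $10^{-5}\,(2.2\,{\rm TeV}/m_{\tilde g})^2$. Each bound falls at least this fast when the limits of Table 1 are scaled up.

| Contribution | Eq. | lower | upper |
|---|---|---|---|
| $-e_5$, charginos | (5) | −1.4 | 0 |
| $-e_5$, neutralinos | (5) | −1.4 | 0 |
| $-e_5$, sfermions | (4) | −0.6 | 0 |
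| $e_1$, sfermions | (8) | 0 | 25 |
| $e_1$, charginos and neutralinos | (11) | −1.1 | 15 |
| **Vacuum polarization** | | **−4.5** | **40** |
| $Z\ell\bar\ell$ vertex | (15) | −33 | 33 |
| Muon decay, vertices | (16) | −20 | 20 |
| Muon decay, boxes | (17) | −5 | 5 |
| **Total $\delta\epsilon_1$** | | **−63** | **98** |
| **$\delta\epsilon_b$** | (15) | **−54** | **54** |

A fit to all four $\epsilon$ parameters gives $\delta\epsilon_1=(0.7\pm1.0)\times10^{-3}$ and $\delta\epsilon_b=(0.4\pm1.3)\times10^{-3}$ [17]. The 2026 value $T=0.05\pm0.12$ [18] corresponds to a similar precision on $\epsilon_1$. The totals of Table 3 lie wholly inside the individual 90% CL bands, which is the test applied in Ref. [1]. Our reference gluino mass is close to the LHC limit in simplified models [19].

The heavy Higgs loops are not part of Table 3. They depend only on $m_A$ and $\tan\beta$ and are known explicitly [9, 16]. For $m_A\ge1$ TeV and $\tan\beta\ge2$, their leading terms are of order $10^{-6}$ in $\epsilon_1$ and below $2\times10^{-4}$ in $|\delta\epsilon_b|$, too small to affect this comparison.

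The bounds differ in sharpness. A 600 GeV wino alone gives $-1.3\times10^{-5}$, so the vacuum-polarization floor is within a factor 3.5 of a value allowed by the limits of Table 1. The bounds on $e_1$ and on the vertices add moduli and ignore cancellations, and we do not claim that they are optimal. At a specified parameter point, a direct evaluation [6, 7] remains more precise. All our statements are at one loop.

## 5 Conclusions

We have bounded the complete one-loop superpartner contributions to $\epsilon_1$ and $\epsilon_b$ by elementary functions of the lightest masses, $|\mu|$ and the left–right sfermion entries. The bounds require neither a scan nor a heavy-mass expansion, and the one governing the light-chargino effect is attained by a pure wino. In the gaugeless limit, under the condition of Eq. (20), the gluino loop outweighs the higgsino–sbottom loop and supersymmetry can only lower $\epsilon_b$.

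For $SU(5)\times U(1)$ supergravity with $m_{\tilde g}\ge2.2$ TeV and the assumptions of Section 2, the superpartner shifts pass the 90% CL tests on $\epsilon_1$ and $\epsilon_b$ at every point of both scenarios. Vacuum polarization, the source of the 1993 preference for light charginos, can lower $\epsilon_1$ by no more than $4.5\times10^{-5}$. Detecting such a shift would require the precision of a future $Z$ factory [11].
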